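\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}

\title{First nonzero coordinate and the Maharam structure\\ of stationary stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Roy's theorem that the L\'evy measure system of a stationary stable process is a Maharam system. The isomorphism is obtained by dividing a sequence by a multiple of its first nonzero coordinate, and one argument covers both the general and the symmetric case.
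\end{abstract}

\section{Introduction}

Rosi\'nski \cite{Ros95} showed that a nonsingular dynamical system stands behind every stationary symmetric $\alpha$-stable ($S\alpha S$) process. He extracted it from the minimal spectral representation of Hardin \cite{Har82}. Roy \cite{Roy12} then found this system inside the L\'evy measure, with no symmetry assumption: the shift, acting on the L\'evy measure of a stationary $\alpha$-stable sequence, is a Maharam extension. This is Theorem~7 of \cite{Roy12}, and Theorem~8 there is its sharper form for symmetric processes. Our aim is to prove both from first principles.

In \cite{Roy12}, the Maharam system is supplied by a characterization due to Aaronson, Lema\'nczyk and Voln\'y \cite{ALV98}, which rests on Krengel's representation of dissipative flows \cite{Kre69}. A separate computation shows that the kernel $f$ lies in $L^\alpha$. The symmetric case further requires a lemma on maps between Maharam systems, a change of measure and Rokhlin's skew product theorem. We use none of these. The only tools in our proof are Tonelli's theorem and the uniqueness theorem for measures.

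Informally, the idea is this. Let $L(x)$ be the absolute value of the first nonzero coordinate of a sequence $x$, multiplied by a weight that depends on its position. Every $x\neq0$ can be written in exactly one way as $t\omega$, with $t>0$ and $L(\omega)=1$. In these coordinates, stability says that the L\'evy measure is a product, and stationarity says that the shift is a Maharam transformation. The kernel is $\omega\mapsto\omega_0$, which takes at most three values. For a symmetric process, one erases the absolute value in $L$.

Polar decompositions of homogeneous measures are well known, and the ingredients above have precedents. Evans and Molchanov \cite[Proposition~2.8]{EM18} cut the space into countably many cones, compute the measure of rectangles in each cone and rescale the pieces to obtain a probability. They note a similar rescaling in de~Haan \cite{dH84}; see Hashorva \cite{Has26} for a recent general theory. The first half of our proof is an explicit instance of their scheme, with the usual choice of representatives in a projective space. The principle behind the second half, that commuting with a dilation forces the Maharam form, is that of \cite{ALV98}. Our formula \eqref{eq:RN} is also a relative of the time change formula of Basrak and Segers \cite{BS09} and of the tilt shift formula of Dombry, Hashorva and Soulier \cite[Theorem~2.4]{DHS18}.

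This last theorem offers the shortest alternative route that we know. Its proof uses a weighted supremum $\sup_n q_n|x_n|$ as the radius. To reach Roy's theorems that way, one must discard the sequences of infinite radius and arrange that the remaining set is shift-invariant. In the symmetric case, one must also construct a section for the sign, which a norm cannot see. With the first nonzero coordinate these steps disappear, since it is finite everywhere and carries its own sign.

Section~\ref{sec:spec} recalls minimal representations, and Section~\ref{sec:mah} fixes the terminology for Maharam systems. Section~\ref{sec:main} contains the proofs and, as a by-product, an explicit minimal representation.

\section{Minimal spectral representations}\label{sec:spec}

Throughout, $0<\alpha<2$ and time is discrete, as in Roy's theorems. The notions of this section are needed only in Section~\ref{sub:spec}.

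A family $\{f_n\}_{n\in\Z}\subset L^\alpha(\Omega,\F,\mu)$ is a \emph{spectral representation} of an $S\alpha S$ process $\{X_n\}_{n\in\Z}$ if
\[
\mathbb{E}\exp\Bigl(i\sum_n u_nX_n\Bigr)=\exp\Bigl(-\int_\Omega\Bigl|\sum_n u_nf_n\Bigr|^\alpha\dd\mu\Bigr)
\]
for every finitely supported real sequence $u$. It is \emph{minimal} if, modulo null sets, the $f_n$ have no common zero and the ratios $(f_n/f_m)1_{\{f_m\neq0\}}$, $m,n\in\Z$, generate $\F$.

\section{Maharam systems}\label{sec:mah}

All our spaces are Borel subsets of Polish spaces and carry their Borel $\sigma$-algebras. A bimeasurable bijection $T$ of $(\Omega,\F,\mu)$ is a \emph{nonsingular automorphism} if the measure $T_*^{-1}\mu\colon A\mapsto\mu(TA)$ is equivalent to $\mu$. We then write
\[
T':=\frac{\dd T_*^{-1}\mu}{\dd\mu}.
\]
An \emph{isomorphism} of measure-preserving systems is a bimeasurable bijection, between invariant sets of full measure, that transports the measure and the transformation.

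Let $G$ be one of the multiplicative groups $\R_+^*=(0,\infty)$ and $\R^*=\R\setminus\{0\}$, endowed with the measure $\lambda(\dd t):=|t|^{-1-\alpha}\dd t$. Then
\begin{equation}\label{eq:lambda}
\lambda\{t\in G: rt>1\}=|r|^\alpha/\alpha,\qquad r\in G.
\end{equation}

\begin{defn}[see \cite{Mah64,Roy12}]
The \emph{Maharam system} over a nonsingular automorphism $T$ is $(\Omega\times\R_+^*,\mu\otimes\lambda,\widetilde T_\alpha)$, where
\[
\widetilde T_\alpha(\omega,t):=\bigl(T\omega,\;T'(\omega)^{1/\alpha}\,t\bigr).
\]
Given a measurable $\xi\colon\Omega\to\{-1,1\}$, its \emph{signed} version is $(\Omega\times\R^*,\mu\otimes\lambda,\overline T_\alpha)$, where
\[
\overline T_\alpha(\omega,t):=\bigl(T\omega,\;\xi(\omega)\,T'(\omega)^{1/\alpha}\,t\bigr).
\]
\end{defn}

\section{L\'evy measure in polar coordinates and spectral representations}\label{sec:main}

\subsection{L\'evy measure of a stable sequence}

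Let $S$ be the shift on $\R^\Z$, $(Sx)_n=x_{n+1}$. The L\'evy measure $Q$ of a stationary infinitely divisible sequence \cite{Mar70} is an $S$-invariant measure on $\R^\Z$ such that $Q(\{0\})=0$ and $\int(x_0^2\wedge1)\,Q(\dd x)<\infty$. In particular,
\begin{equation}\label{eq:tail}
Q\{|x_0|>1\}<\infty .
\end{equation}
We regard $Q$ as a measure on $E:=\R^\Z\setminus\{0\}$. A process without Gaussian part is $\alpha$-stable exactly when
\begin{equation}\label{eq:hom}
Q\{x: rx\in B\}=|r|^\alpha\,Q(B)
\end{equation}
for all Borel sets $B$ and all $r\in\R_+^*$; see \cite[Chapter~3]{Sat99}. This relation, equivalently $Q(tB)=t^{-\alpha}Q(B)$ for $t>0$, is also the starting point of \cite{Roy12}. If the process is symmetric, so is $Q$, and \eqref{eq:hom} holds for all $r\in\R^*$.

We leave aside constant processes, for which $Q=0$. This is implicit in \cite{Roy12}, since a Maharam system over a probability space has nonzero measure.

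\subsection{The isomorphism with a Maharam system}

\begin{theorem}[Roy {\cite[Theorem~7]{Roy12}}]\label{thm:main}
Let $Q$ be the L\'evy measure of a stationary $\alpha$-stable process. There are a probability space $(\Omega,\F,\mu)$, a nonsingular automorphism $T$ and a function $f\in L^\alpha(\mu)$ such that, with $M(\omega,t):=tf(\omega)$, the map
\[
\Theta\colon(\omega,t)\mapsto\bigl\{M\circ\widetilde T_\alpha^{\,n}(\omega,t)\bigr\}_{n\in\Z}
\]
is an isomorphism from $(\Omega\times\R_+^*,\mu\otimes\lambda,\widetilde T_\alpha)$ to $(\R^\Z,Q,S)$.
\end{theorem}

\begin{proof}
Let $G:=\R_+^*$. We keep absolute values on elements of $G$, so that the proof can be reused for $\R^*$.

\emph{The coordinates.} List $\Z$ as $n_0=0,n_1,n_2,\dots$. For $x\in E$, let $k=k(x)$ be the first index such that $x_{n_k}\neq0$, and set
\begin{equation}\label{eq:L}
L(x):=b\,2^{-k}\,|x_{n_k}|,\qquad \pi(x):=x/L(x),\qquad \Omega:=\{L=1\},
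\end{equation}
where the constant $b>0$ is chosen below. The map $L\colon E\to G$ is Borel, and for $r\in G$ we have $L(rx)=rL(x)$ and $\pi(rx)=\pi(x)$. Hence $\Psi(\omega,t):=t\omega$ is a Borel bijection from $\Omega\times G$ onto $E$, with Borel inverse $(\pi,L)$.

\emph{The measure.} By \eqref{eq:hom}, shift invariance and \eqref{eq:tail},
\[
Q\{L>1\}\le\sum_{k\ge0}Q\{b2^{-k}|x_{n_k}|>1\}=Q\{|x_0|>1\}\sum_{k\ge0}(b2^{-k})^\alpha<\infty .
\]
Also $Q\{L>1\}>0$, because $Q\neq0$ and $E$ is covered by countably many sets $\{rL>1\}$, $r\in G$, of measure $|r|^\alpha Q\{L>1\}$. Since $Q\{L>1\}$ is proportional to $b^\alpha$, we can choose $b$ so that it equals $1/\alpha$. Then
\[
\mu(A):=\alpha\,Q\{\pi\in A,\ L>1\}
\]
is a probability on the Borel $\sigma$-algebra $\F$ of $\Omega$. For $A\in\F$ and $r\in G$, \eqref{eq:hom} and \eqref{eq:lambda} give
\[
Q\{\pi\in A,\ rL>1\}=|r|^\alpha\mu(A)/\alpha=\mu(A)\,\lambda\{t: rt>1\}.
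\]
The rectangles $A\times\{t:rt>1\}$ form a generating class that is stable under intersection. They have finite measure, and countably many of them cover $\Omega\times G$. By the uniqueness theorem for measures, $\Psi$ carries $\mu\otimes\lambda$ to $Q$.

\emph{The shift.} For $\omega\in\Omega$, put $T\omega:=\pi(S\omega)$ and $c(\omega):=L(S\omega)\in G$. Since $S$ is linear, $T$ is a Borel bijection of $\Omega$ with inverse $\omega\mapsto\pi(S^{-1}\omega)$, and
\begin{equation}\label{eq:skew}
S\Psi(\omega,t)=\Psi\bigl(T\omega,\,c(\omega)t\bigr).
\end{equation}
For $A\in\F$, the invariance of $Q$, then \eqref{eq:skew}, then Tonelli's theorem and \eqref{eq:lambda} give
\begin{equation}\label{eq:RN}
\begin{split}
\mu(TA)&=\alpha\,Q\{x:\pi(Sx)\in TA,\ L(Sx)>1\}\\
&=\alpha\,(\mu\otimes\lambda)\{(\omega,t):\omega\in A,\ c(\omega)t>1\}
=\int_A|c|^\alpha\,\dd\mu .
\end{split}
\end{equation}
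As $c$ never vanishes, $T$ is nonsingular, and we may take $T'=|c|^\alpha$.

\emph{Conclusion.} Since $c>0$, equation \eqref{eq:skew} reads $S\Psi=\Psi\widetilde T_\alpha$, so $\Psi$ is an isomorphism. Let $f(\omega):=\omega_0$. Because $n_0=0$, the function $f$ takes its values in $\{0,\pm1/b\}$, so it lies in $L^\alpha(\mu)$. Finally, $M$ is the coordinate of index $0$ of $\Psi$. Hence $M\circ\widetilde T_\alpha^{\,n}=(S^n\Psi)_0=\Psi_n$ for all $n\in\Z$, that is, $\Theta=\Psi$.
\end{proof}

Note that $\Theta$ is a bijection onto $\R^\Z\setminus\{0\}$, with no exceptional set, and that it turns multiplication in the second coordinate into scalar multiplication of sequences. The symmetric form requires no new argument.

\begin{theorem}[Roy {\cite[Theorem~8]{Roy12}}]\label{thm:sym}
Let $Q$ be the L\'evy measure of a stationary $S\alpha S$ process. There are a probability space $(\Omega,\F,\mu)$, a nonsingular automorphism $T$, a measurable map $\xi\colon\Omega\to\{-1,1\}$ and a function $f\in L^\alpha(\mu)$ such that, with $M(\omega,t):=tf(\omega)$, the map
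\[
(\omega,t)\mapsto\bigl\{M\circ\overline T_\alpha^{\,n}(\omega,t)\bigr\}_{n\in\Z}
\]
is an isomorphism from $(\Omega\times\R^*,\mu\otimes\lambda,\overline T_\alpha)$ to $(\R^\Z,Q,S)$.
\end{theorem}

\begin{proof}
Take $G:=\R^*$ and erase the absolute value in \eqref{eq:L}, so that $L(x):=b2^{-k}x_{n_k}$. Both \eqref{eq:hom} and $L(rx)=rL(x)$ now hold for all $r\in\R^*$, so the first three steps above apply word for word. With $\xi:=\operatorname{sign}c$ we have $c=\xi\,(T')^{1/\alpha}$, and \eqref{eq:skew} reads $S\Psi=\Psi\overline T_\alpha$. We conclude as before with $f(\omega):=\omega_0\in\{0,1/b\}$.
\end{proof}

\subsection{An explicit minimal representation}\label{sub:spec}

In the same coordinates, the existence of a minimal representation of the form found by Rosi\'nski \cite{Ros95} can be checked by hand.

\begin{prop}
Let $X$ be a nonzero stationary $S\alpha S$ process, and keep the notation of the proof of Theorem~\ref{thm:sym}. Let $C:=\int_{\R^*}(1-\cos t)\,\lambda(\dd t)\in(0,\infty)$. The functions $f_n(\omega):=C^{1/\alpha}\omega_n$ form a minimal spectral representation of $X$, and
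\[
f_{n+1}=\xi\,(T')^{1/\alpha}\,f_n\circ T,\qquad n\in\Z .
\]
\end{prop}

\begin{proof}
For a finitely supported $u$, write $\langle u,x\rangle:=\sum_nu_nx_n$. The symmetric L\'evy--Khintchine formula and the substitution $x=t\omega$ give
\[
-\log\mathbb{E}\,e^{i\langle u,X\rangle}
=\int_E\bigl(1-\cos\langle u,x\rangle\bigr)\,Q(\dd x)
=C\int_\Omega|\langle u,\omega\rangle|^\alpha\,\mu(\dd\omega).
\]
These quantities are finite, so the $f_n$ lie in $L^\alpha(\mu)$ and represent $X$. The recursion is the coordinate of index $n$ of the identity $S\omega=c(\omega)\,T\omega$.

The $f_n$ have no common zero, because $0\notin\Omega$. The $\sigma$-algebra generated by the ratios contains each set $\{\omega_m\neq0\}$ (take $n=m$), hence each set $\{\omega:k(\omega)=j\}$. On the latter set, $\omega_n=b^{-1}2^{j}f_n/f_{n_j}$. Thus all coordinates are measurable for this $\sigma$-algebra, which is therefore $\F$.
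\end{proof}

\end{document}
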